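\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Petrov's Parity Theorem by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petrov's parity theorem for Eulerian transversals of a multipartite graph
is proved by counting one set of triples in two ways. The argument uses no
polynomials, orientations or induction. We also recall how the theorem
gives the known results on colourings of cycle-plus-triangles graphs.
\end{abstract}

Call a graph Eulerian if all its degrees are even; it need not be connected.
Here is the main theorem of \cite{P}, with a new proof.

\begin{theorem}\label{parity}
Suppose that the vertices of a finite graph $G$ are split into independent
sets $V_1,\dots,V_n$ of odd sizes, and that for $i\ne j$ every vertex of
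$V_j$ has an even number of neighbours in $V_i$. Then there is an odd number
of choices $x=(x_1,\dots,x_n)\in V_1\times\dots\times V_n$ for which
$\{x_1,\dots,x_n\}$ induces an Eulerian subgraph.
\end{theorem}

\begin{proof}
Regard graphs on $\{1,\dots,n\}$ as sets of edges, and put
$G_x=\{ij: x_ix_j\text{ is an edge of }G\}$. We count the triples
$(C,H,x)$ such that
$$
C\subseteq H\subseteq G_x\qquad\text{and}\qquad C\text{ is Eulerian}.
$$

Given $x$ and an Eulerian $C\subseteq G_x$, there are $2^{|G_x\setminus C|}$
choices of $H$, an odd number exactly when $C=G_x$. So the number of triples
has the same parity as the number of $x$ with $G_x$ Eulerian.

Now fix $H$ instead; then $C$ and $x$ are chosen independently of each other.
The empty $H$ gives $|V_1|\cdots|V_n|$ triples, an odd number. Any other $H$
has a cycle or a vertex of degree 1, and gives an even number of triples:

(i) if $H$ contains a cycle $Z$, the symmetric difference
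$C\mapsto C\mathbin{\triangle}Z$ pairs off the choices of $C$;

(ii) if $i$ has a single neighbour $j$ in $H$, choose $x_i$ last. The only
condition on it is to be a neighbour of $x_j$ in $V_i$, and the number of these
is even.

Hence the number of triples is odd.
\end{proof}

The same count gives a little more. For a non-empty $T\subseteq\{1,\dots,n\}$,
the number of $x$ for which $T$ is the set of odd-degree vertices of $G_x$ is
even. To see this, require $C$ to have $T$ as its set of odd-degree vertices.
The empty $H$ then gives no triples, and nothing else changes.

For completeness we derive the known applications. The two corollaries are
deduced as in \cite{P}.

\begin{corollary}
Inscribe in a circle $n$ closed polygonal lines, each with an odd number of
sides, no two sharing a vertex. Then one side of each line can be selected, so
that every selected side crosses an even number of the others, in an odd number
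of ways.
\end{corollary}

\begin{proof}
Let $V_i$ be the set of sides of the $i$-th line, and join sides of different
lines when they cross. A closed line passes from one side of a chord to the
other an even number of times, so Theorem~\ref{parity} applies.
\end{proof}

Let $\Gamma$ be a cycle-plus-triangles graph, that is, a 4-regular multigraph on
$3n$ vertices whose edges split into a Hamiltonian cycle and $n$ vertex-disjoint
triangles. Orient the cycle and each triangle cyclically, treat the vertices as
variables, and put
$$
\Phi=\prod_{u\to v}(1-v/u),
$$
the product being over all $6n$ arcs. The next statement is due to Fleischner
and Stiebitz \cite{FS}.

\begin{corollary}
The constant term $CT[\Phi]$ is twice an odd number.
\end{corollary}

\begin{proof}
Place the vertices on a circle in the order of the Hamiltonian cycle.
The three factors of a triangle multiply to a sum of six terms $\pm u/v$, one
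for each ordered pair of its vertices, with opposite signs at $u/v$ and $v/u$.
The factors of the Hamiltonian cycle multiply to
$\sum_S(-1)^{|S|}\prod_{(u\to v)\in S}v/u$, where $S$ runs over the sets of its
arcs. The non-constant monomials in this sum are exactly those whose non-zero
exponents are alternately $1$ and $-1$ around the circle. Each occurs once, and
complementary sets $S$ give reciprocal monomials.

Thus $CT[\Phi]$ is a sum of terms $\pm1$, one for each way to select a directed
side in every triangle so that heads and tails alternate around the circle.
Given $n$ undirected sides, such directions exist if and only if each side has
an even number of the other endpoints on each of its two arcs, that is, crosses
an even number of the other sides. In that case there are two choices of
directions, opposite to each other, and the ratio of their terms is
$(-1)^n(-1)^{3n}=1$. By the previous corollary, $CT[\Phi]$ is a sum of an odd
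number of terms $\pm2$.
\end{proof}

In particular, the polynomial $\prod_{u\to v}(u-v)$ of degree $6n$ has a
non-zero coefficient at $\prod_v v^2$. By the Combinatorial Nullstellensatz
\cite{Alon}, such a polynomial cannot vanish on a whole product of three-element
sets of reals. So $\Gamma$ is 3-choosable. The second theorem of \cite{P} also
follows quickly.

\begin{theorem}\label{colourings}
Up to permutations of the colours, $\Gamma$ has an odd number of proper
3-colourings.
\end{theorem}

\begin{proof}
Use the cube roots of unity as colours. All exponents in $\Phi$ lie between
$-2$ and $2$, so $CT[\Phi]$ is the average of $\Phi$ over the $3^{3n}$
assignments of colours. At an improper assignment $\Phi=0$. At a proper one each
of the $6n$ factors has modulus $\sqrt3$, so $|\Phi|=3^{3n}$.

The value of $\Phi$ is unchanged when all variables are multiplied by the same
cube root of unity. It is also unchanged when all variables are inverted, because
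$1-u/v=(-u/v)(1-v/u)$ and $\prod_{u\to v}(-u/v)=1$. These operations generate
all six permutations of the colours. Inversion is complex conjugation here, so
$\Phi$ is real and equals $\pm3^{3n}$ at proper colourings. Therefore $CT[\Phi]$
is a sum of terms $\pm6$, one for each proper colouring up to permutations. By
the last corollary the number of terms is odd.
\end{proof}

The closest earlier proof of Theorem~\ref{parity} is Petrov's own \cite{P}. He
lets every chosen vertex point to itself or to a chosen neighbour, and forms a
digraph from the pointers. Configurations with a cycle of length at least 3 are
cancelled by reversing the lexicographically first such cycle, and the remaining
non-empty digraphs, which may have 2-cycles, are handled by a vertex with a
single neighbour. The alternative between a cycle and a leaf, and step (ii), come
from his proof. The new ingredient is the chain $C\subseteq H\subseteq G_x$. It
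replaces the pointers and the digraph, and makes the count for a fixed $H$ a
product of two independent counts. Since pairing (i) leaves $H$ unchanged, any
cycle will do, and there is no choice rule whose invariance has to be checked.
The identity underlying the count is classical: a graph is Eulerian if and only
if it has an odd number of acyclic edge sets. This is the subset expansion of
Tutte's flow polynomial \cite{Tutte}, evaluated at 2 and reduced modulo 2.

Ulyanov \cite[Lemma 5.1]{U} recently proved a statement on bilinear forms over
$\mathbb F_2$ on the way to Sabidussi's compatibility conjecture. It is the case
$|V_i|=3$ of Theorem~\ref{parity}: take each $V_i$ to be a copy of
$\mathbb F_2^2\setminus\{0\}$, and join two vectors when the corresponding form
takes the value 1. His proof adds a zero vector to every part, discards one
equation by the handshake identity, applies the Chevalley--Warning theorem to
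every non-empty set of parts, and removes the zero vectors by
inclusion--exclusion. The count above needs none of these steps and treats all
odd sizes at once.

The 3-choosability of $\Gamma$ was proved in \cite{FS} by the method of Alon and
Tarsi \cite{AT}, and Sachs \cite{S} gave an elementary parity proof of
3-colourability. The link between $CT[\Phi]$ and the number of 3-colourings goes
back to Tarsi \cite{T}. Our proof of Theorem~\ref{colourings} is the grid
argument of \cite{P} specialized to cube roots of unity, a grid also used in
\cite{XZ}.

\end{document}
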